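# Moore–Penrose inverses in graded Lie algebras: a complete classification and a proof of Tevelev's rank conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tevelev proved that in a shortly graded simple Lie algebra every element of degree one has a unique Moore–Penrose inverse. We determine all gradings and degrees for which this conclusion holds. We also classify the Moore–Penrose orbits and the Moore–Penrose parabolic subgroups in all types. Finally, we prove the rank conjecture that motivated the theory, including the cases in $E_7$ and $E_8$ that were left open, and we compute the strata and the ranks explicitly.

## 1. Introduction

Let $\mathfrak g=\bigoplus_{k\in\mathbb Z}\mathfrak g_k$ be a graded complex simple Lie algebra with simply connected group $G$. Let $L\subset G$ be the connected subgroup with Lie algebra $\mathfrak g_0$. Fix a maximal compact subgroup $K\subset L$, with Lie algebra $\mathfrak k$.

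A *homogeneous triple* for $e\in\mathfrak g_k$, $k\ne0$, is a possibly zero $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\mathfrak g_0$ and $f\in\mathfrak g_{-k}$. We call $h$ a *characteristic* of $e$. Following [T1], $f=e^+$ is a *Moore–Penrose (MP) inverse* of $e$ if $h\in i\mathfrak k$. For a two-block grading of $\mathfrak{sl}_n$ this is the classical Moore–Penrose inverse of a matrix.

An $L$-orbit is *MP* if all its elements have MP inverses. A parabolic subgroup is *MP* if its Lie algebra is $\mathfrak g_{\ge0}$ for some grading in which all orbits of positive degree are MP.

### 1.1. Previous results

**Existence of inverses.** The main theorem of [T1] says that if $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, then every $e\in\mathfrak g_1$ has a unique MP inverse. That paper also gives a test for a single orbit, recalled in §2. It shows that Borel subgroups and all parabolic subgroups of $SL_n$ are MP, and it settles the maximal parabolic subgroups of the classical groups and of $G_2$. A comparison lemma in [T2] supplies further examples.

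**The rank conjecture.** Let $P\subset G$ be parabolic and let $V$ be an irreducible $G$-module. Let $M_V$ be the unique maximal proper $P$-submodule of $V$, and define
$$\Psi_V:\mathfrak g/\mathfrak p\to\operatorname{Hom}(M_V,V/M_V),\qquad \Psi_V(x)v=xv \bmod M_V .$$
Tevelev [T0, T1] conjectured that $\mathfrak g/\mathfrak p$ has a finite algebraic stratification such that $\operatorname{rk}\Psi_V$ is constant on each stratum for every $V$.

Theorem 5 of [T1] proves this when the grading is MP in all positive degrees but at most one. The best result I know is [T2, Theorem 3]. It proves the conjecture by case analysis, except for 22 types of parabolic subgroups of $E_7$ and $E_8$ (entries 38–59 of the table there). I know of no later treatment of these types.

### 1.2. New results

Fix $k>0$ and regrade the reductive algebra $\bigoplus_j\mathfrak g_{jk}$ by $j$. Choose a Cartan subalgebra $\mathfrak t\subset\mathfrak g_0$ that is the complexification of a Cartan subalgebra of $\mathfrak k$. Choose simple roots of $\bigoplus_j\mathfrak g_{jk}$ of nonnegative degree.

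Let $\Gamma$ be the Dynkin diagram formed by the simple roots of degree $0$ or $1$. Let $M\subset\Gamma$ be the set of *marked* nodes, those of degree $1$. For $m\in M$, delete the other marked nodes and let $\Gamma_m$ be the component containing $m$. We use Bourbaki's numbering and coordinates [B].

A connected diagram with one marked node is *short* if that node has coefficient $1$ in the highest root. It is *basic* if it is short or is one of
$$(B_n,n),\quad (C_n,1),\quad (C_n,2),\quad (C_n,n-1),\quad (F_4,3),\quad (F_4,4),\quad (G_2,1).$$

**Theorem A.** *Every element of $\mathfrak g_k$ has an MP inverse if and only if each component of $\Gamma$ that meets $M$ satisfies one of the following conditions.*

* *(a) Its marked nodes form a connected subdiagram, and $(\Gamma_m,m)$ is basic for each of its marked nodes $m$.*
* *(b) It is isomorphic to $(A_n,\{1,n\})$ with $n\ge3$, or to $(D_n,\{n-1,n\})$ with $n\ge4$.*

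*In this case the inverse is unique.*

Tevelev's main theorem is the case of a short diagram, and Theorem A gives the exact range in which its conclusion holds. For example, take the standard grading of $\mathfrak{sl}_n$ with blocks of sizes $d_1,\dots,d_r$. Every element of $\mathfrak g_1$ has an MP inverse exactly when $d_i=1$ for all $1<i<r$, or the sizes are $(1,d,1)$.

For an arbitrary grading we can list the MP orbits. For $J\subset\Gamma$, let $\mathfrak s_J$ be the semisimple subalgebra with simple roots $J$. Define $h_J\in\mathfrak t\cap\mathfrak s_J$ by
$$\alpha(h_J)=2\deg\alpha\qquad(\alpha\in J).$$
Call $J$ *even* if every component of $J$ meets $M$ and $h_J$ belongs to an $\mathfrak{sl}_2$-triple $(e_J,h_J,f_J)$ of $\mathfrak s_J$. The second condition says that the labels $2\deg\alpha$ form a weighted Dynkin diagram, so it can be read from [CM]. The empty set is even.

**Theorem B.** *The map $J\mapsto Le_J$ is a bijection from the even subdiagrams of $\Gamma$ onto the MP orbits in $\mathfrak g_k$. Every element of $Le_J$ has the form $uz\cdot e_J$, where $u\in K$ and $z\in L$ centralizes $h_J$. Its MP inverse is $uz\cdot f_J$.*

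**Corollary C.** *A proper parabolic subgroup is MP if and only if its Levi subalgebra $\mathfrak l$ appears in the following table.*

| $\mathfrak g$ | $\mathfrak l$ |
|---|---|
| $\mathfrak{sl}_n$ | any |
| $\mathfrak{so}_n$ | $\bigoplus\mathfrak{gl}_{a_i}\oplus\mathfrak{so}_N$, with $N\le2$ or all $a_i=1$ |
| $\mathfrak{sp}_{2n}$ | $\bigoplus\mathfrak{gl}_{a_i}\oplus\mathfrak{sp}_N$, with $N\le2$ or all $a_i\le2$ |
| $G_2$ | $\emptyset,\ A_1$ |
| $F_4$ | $\emptyset,\ A_1,\ \tilde A_1,\ A_2,\ \tilde A_2,\ B_2,\ B_3$ |
| $E_6$ | $\emptyset,\ A_1,\ 2A_1,\ A_2,\ A_2+A_1,\ 2A_2,\ A_3,\ A_4,\ D_4,\ D_5$ |
| $E_7$ | the list for $E_6$, and $E_6,\ (3A_1)'',\ (A_3+A_1)'',\ A_5''$ |
| $E_8$ | the list for $E_6$, and $E_6$ |

In $G_2$ and $F_4$, a type $A$ factor consists of short roots exactly when it carries a tilde. A double prime denotes the class that is not conjugate into $E_6$.

For the rank conjecture, let $\Pi$ be the set of simple roots of $\mathfrak g$ and $W$ its Weyl group. Let $P$ be the standard parabolic subgroup whose Levi subgroup $L$ has simple roots $I\subset\Pi$. Identify $\mathfrak g/\mathfrak p$ with the opposite nilradical $\mathfrak u^-$.

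For $x\in\mathfrak u^-$, write $\exp x\in PwP$ with $w$ of minimal length in $W_IwW_I$. Let $J(x)\subset\Pi$ be the set of simple roots whose reflections occur in a reduced word for $w$. For $S\subset\Pi$, let $\Delta_S^+$ be the set of positive roots in the span of $S$, and put
$$S^\circ=\{\alpha\in I:\alpha\perp S\},\qquad d_S(\lambda)=\prod_{\gamma\in\Delta_S^+}\frac{\langle\lambda+\rho,\gamma^\vee\rangle}{\langle\rho,\gamma^\vee\rangle},$$
where $\rho$ is half the sum of the positive roots.

**Theorem D.** *The rank conjecture holds for every $G$ and $P$. If $V^*$ has highest weight $\lambda$ and $J=J(x)$, then*
$$\operatorname{rk}\Psi_V(x)=\begin{cases}d_I(\lambda)-d_{J^\circ}(\lambda)&\text{if }\lambda\perp J,\\ d_I(\lambda)&\text{otherwise.}\end{cases}$$
*The nonempty sets $X_J=\{x:J(x)=J\}$ form the coarsest partition on which all these ranks are constant. They are indexed by the supports of the minimal double coset representatives, so there are at most $2^{\operatorname{rk}G}$ of them. Each is $P$-stable, locally closed, smooth and irreducible, with*
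$$\overline{X_J}=\bigcup_{J'\subset J}X_{J'},\qquad \dim X_J=|\Delta_I^+|+|\Delta_J^+|-2|\Delta_{I\cap J}^+|-|\Delta_{J^\circ}^+|.$$

The proof of Theorem D is uniform and independent of the other results. The route in [T2] is to find Hermitian characteristics simultaneously for all components of a conjugate of $x$. We bypass that question and do not decide it for the 22 remaining types.

## 2. Moore–Penrose orbits

In §§2–3 we use the regraded algebra, so $k=1$. The unmarked nodes are the simple roots of $\mathfrak g_0$. Every root of degree $1$ is the sum of one marked node and a nonnegative combination of unmarked nodes. We use two known results.

* Every $e\in\mathfrak g_1$ has a homogeneous triple. Two elements are $L$-conjugate if and only if their characteristics, however chosen, are $L$-conjugate [V].
* Write $\mathfrak g_j^n$ for the $n$-eigenspace of $\operatorname{ad}h$ on $\mathfrak g_j$. The orbit $Le$ is MP if and only if $[e,\mathfrak g_0^n]=0$ for all $n>0$. In that case MP inverses on $Le$ are unique [T1, Theorem 3].

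By $\mathfrak{sl}_2$-theory, $[e,\mathfrak g_0^n]=\mathfrak g_1^{n+2}$ for $n>0$. Hence $Le$ is MP if and only if
$$\text{all eigenvalues of }\operatorname{ad}h\text{ on }\mathfrak g_1\text{ are at most }2.\tag{1}$$

**Proof of Theorem B.** Let $J$ be even. On $\mathfrak s_J$ the operator $\operatorname{ad}h_J$ is twice the degree, so $e_J\in\mathfrak g_1$ and $f_J\in\mathfrak g_{-1}$. The orbit $Le_J$ depends only on $J$.

The inverse of an indecomposable Cartan matrix has positive entries, and each component of $J$ meets $M$. Therefore
$$h_J=\sum_{\beta\in J}n_\beta\beta^\vee\quad\text{with all }n_\beta>0.$$
It follows that $\alpha(h_J)\le0$ for $\alpha\in\Gamma\setminus J$. Thus $\alpha(h_J)\le2\deg\alpha$ for all $\alpha\in\Gamma$, which gives (1).

These inequalities also show that $h_J$ is antidominant for $\mathfrak g_0$. So the orbit $Le_J$ determines $h_J$, and hence its support $J$. This proves injectivity.

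For surjectivity, let $(e,h,f)$ satisfy (1). Conjugate by $L$ so that $h\in\mathfrak t$ is antidominant for $\mathfrak g_0$. Then
$$\alpha(h)\le2\deg\alpha\qquad(\alpha\in\Gamma).$$
Let $J'$ be the set of nodes where equality holds. (Comparing $h$ with twice the degree is an idea of Vinberg [V].) A root $\gamma$ of degree $1$ has $\gamma(h)=2$ exactly when it lies in the span of $J'$.

Let $J$ be the union of the components of $J'$ that meet $M$. Roots have connected support, so $e,f\in\mathfrak s_J$. Hence $h=[e,f]\in\mathfrak s_J$, which forces $h=h_J$. Thus $J$ is even and $e\in Le_J$.

Finally, let $Z$ be the centralizer of $h_J$ in $L$, and let $N=\exp\bigoplus_{n>0}\mathfrak g_0^n$. The group $ZN$ is parabolic in $L$, so $L=KZN$. By (1), $N$ fixes $e_J$, whence $Le_J=KZe_J$. For $u\in K$ and $z\in Z$, the triple $(uz\cdot e_J,\ u\cdot h_J,\ uz\cdot f_J)$ has its characteristic in $i\mathfrak k$, because $h_J\in i\mathfrak k$. ∎

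## 3. Proof of Theorem A

Call a marked diagram *good* if (1) holds for every homogeneous triple of degree $1$ in the graded semisimple algebra it defines. Since $\mathfrak s_\Gamma$ contains $\mathfrak g_{\pm1}$, we must classify the good diagrams. Uniqueness of the inverse was recalled in §2.

A diagram is good exactly when all its components are. We may therefore assume that $\Gamma$ is connected and $M\ne\emptyset$.

### 3.1. The listed diagrams are good

Short diagrams are good by [T1, Theorem 1]. For the other basic diagrams and those in (b), Theorem B shows that it suffices to list as many nonempty even subdiagrams as there are nonzero orbits.

In the following table the centre of $L$ scales the irreducible summands of $\mathfrak g_1$ independently.

| Diagram | Action of $[L,L]$ on $\mathfrak g_1$ | Nonzero orbits | Even subdiagrams |
|---|---|---|---|
| $(B_n,n)$ | $SL_n$ on $\mathbb C^n$ | 1 | $\{n\}$ |
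| $(C_n,1)$ | $Sp_{2n-2}$ on $\mathbb C^{2n-2}$ | 1 | $\{1\}$ |
| $(G_2,1)$ | $SL_2$ on $\mathbb C^2$ | 1 | $\{1\}$ |
| $(C_n,n-1)$, $n\ge3$ | $SL_{n-1}\times SL_2$ on $\mathbb C^{n-1}\otimes\mathbb C^2$ | 2 | $\{n-1\},\ \{n-2,n-1,n\}$ |
| $(F_4,3)$ | $SL_3\times SL_2$ on $\mathbb C^3\otimes\mathbb C^2$ | 2 | $\{3\},\ \{2,3,4\}$ |
| $(F_4,4)$ | $Spin_7$ on $\mathbb C^8$ | 2 | $\{4\},\ \Gamma$ |
| $(C_n,2)$, $n\ge4$ | $SL_2\times Sp_{2n-4}$ on $\mathbb C^2\otimes\mathbb C^{2n-4}$ | 3 | $\{2\},\ \{1,2,3\},\ \Gamma$ |
| $(A_n,\{1,n\})$ | $SL_{n-1}$ on $\mathbb C^{n-1}\oplus(\mathbb C^{n-1})^*$ | 4 | $\{1\},\ \{n\},\ \{1,n\},\ \Gamma$ |
| $(D_n,\{n-1,n\})$ | $SL_{n-1}$ on $\mathbb C^{n-1}\oplus\mathbb C^{n-1}$ | 4 | $\{n-1\},\ \{n\},\ \{n-1,n\},\ \{n-2,n-1,n\}$ |

The orbit counts are obtained as follows.

* In rows 1–3 the action on nonzero vectors is transitive. In rows 4–5 the only invariant is the matrix rank.
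* In row 6 the two orbits are the isotropic and the nonisotropic spinors [I].
* In row 7, Witt's theorem gives rank one, rank two with isotropic image, and rank two with nondegenerate image.
* In rows 8–9 there are two orbits with exactly one nonzero component. The other two are distinguished by whether the pairing vanishes (row 8), or whether the vectors are proportional (row 9).

Every component of a listed subdiagram carries one of the following weighted Dynkin diagrams [CM]:

* $2$ in $A_1$;
* $020$ in $A_3$, for the partition $(2,2)$;
* $20\cdots02$ in $A_r$, for the partition $(3,1^{r-2})$;
* $020\cdots0$ in $C_r$, $r\ge3$, for the partition $(3,3,1^{2r-6})$;
* $0002$ in $F_4$, for the orbit $\tilde A_2$.

So the listed subdiagrams are even, and all diagrams in the table are good.

Now assume (a). Since $\Gamma$ is a tree and $M$ is connected, the sets $\Gamma_m$ partition $\Gamma$, and every edge between two different parts joins two marked nodes. Thus
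$$\mathfrak g_{\pm1}=\bigoplus_{m\in M}\mathfrak g_{\pm1,m},\qquad \mathfrak g_{\pm1,m}=\mathfrak g_{\pm1}\cap\mathfrak s_{\Gamma_m}.$$
For $m\ne m'$ we have $[\mathfrak g_{1,m},\mathfrak g_{-1,m'}]=0$, because the coefficients of a root all have the same sign.

Moreover, $\mathfrak g_0\cap\mathfrak s_{\Gamma_m}$ acts by scalars on $\mathfrak g_{\pm1,m'}$. Its root vectors act by zero, since the unmarked nodes of $\Gamma_m$ are not adjacent to $\Gamma_{m'}$. Its Cartan subalgebra is annihilated by the unmarked nodes of $\Gamma_{m'}$.

Let $e=\sum e_m\in\mathfrak g_1$, and consider only the indices with $e_m\neq0$. Each $(\Gamma_m,m)$ is good. By Theorem B we may conjugate the components one at a time so that each lies in a triple $(e_m,h_m,f_m)$ of $\mathfrak s_{J_m}$, where $J_m\subset\Gamma_m$ is even and $h_m=h_{J_m}$. Each conjugation only rescales the other components, which preserves this property.

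For all $m,m'$ we have
$$[h_m,e_{m'}]=a_{m'm}e_{m'},\qquad [h_m,f_{m'}]=-a_{m'm}f_{m'},\qquad a_{m'm}=\alpha_{m'}(h_m).$$
The Killing form satisfies $\kappa(h_m,h_{m'})=a_{m'm}\,\kappa(e_{m'},f_{m'})$. The $h_m$ are linearly independent real combinations of coroots, so their Gram matrix is invertible. Hence so is $(a_{m'm})$.

Choose $t_m$ with $\sum_m a_{m'm}t_m=2$ for all $m'$, and put $h=\sum t_mh_m$ and $f=\sum t_mf_m$. Then $(e,h,f)$ is a triple in $\mathfrak s_J$, where $J=\bigcup J_m$. The marked nodes of $J$ take the value $2$ on $h$, and the unmarked ones take the value $0$. So $h=h_J$, the set $J$ is even, and $Le$ is MP by Theorem B.

### 3.2. Obstructions

A *$\pi$-system* is a linearly independent set of roots, no two of which differ by a root. It is the set of simple roots of a semisimple subalgebra [D].

If its roots have degrees $0$ and $1$, a $\pi$-system defines a marked diagram. **If $(\Gamma,M)$ is good, so is this diagram**, because a homogeneous triple violating (1) in the subalgebra also violates it in $\mathfrak g$.

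In particular, take disjoint connected subsets of $\Gamma$, each containing at most one marked node. The sums of the nodes in these subsets are roots, and they form a $\pi$-system. Call the resulting marked diagram a *minor*. Minors of good diagrams are good.

Now let $\Sigma$ be a $\pi$-system of roots of degree $1$. The sum of the corresponding root vectors is a principal nilpotent element of the associated subalgebra. It has as a characteristic the unique $h$ in the span of $\Sigma^\vee$ with $\beta(h)=2$ for all $\beta\in\Sigma$.

Each row below gives such a system and a root $\delta$ of degree $1$ with $\delta(h)>2$. So none of these diagrams is good.

| No. | Diagram | $\Sigma$ | $h$ | $\delta$ |
|---|---|---|---|---|
| 1 | $D_4,\{2\}$ | $\varepsilon_1-\varepsilon_3,\ \varepsilon_1+\varepsilon_3,\ \varepsilon_2-\varepsilon_4$ | $(2,1,0,-1)$ | $\varepsilon_1-\varepsilon_4$ |
| 2 | $B_3,\{2\}$ | $\varepsilon_1,\ \varepsilon_2-\varepsilon_3$ | $(2,1,-1)$ | $\varepsilon_1-\varepsilon_3$ |
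| 3 | $C_5,\{3\}$ | $\varepsilon_1-\varepsilon_4,\ \varepsilon_2+\varepsilon_4,\ \varepsilon_3-\varepsilon_5$ | $(2,2,1,0,-1)$ | $\varepsilon_1-\varepsilon_5$ |
| 4 | $G_2,\{2\}$ | $\alpha_1+\alpha_2$ | $(\alpha_1+\alpha_2)^\vee$ | $\alpha_2$ |
| 5 | $B_3,\{1,3\}$ | $\varepsilon_1-\varepsilon_2,\ \varepsilon_2$ | $(4,2,0)$ | $\varepsilon_1-\varepsilon_3$ |
| 6 | $C_3,\{1,3\}$ | $\varepsilon_1-\varepsilon_2,\ 2\varepsilon_2$ | $(3,1,0)$ | $\varepsilon_1-\varepsilon_3$ |
| 7 | $A_4,\{1,3\}$ | $\varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_4,\ \varepsilon_3-\varepsilon_5$ | $(2,0,1,-2,-1)$ | $\varepsilon_3-\varepsilon_4$ |
| 8 | $B_4$ or $C_4$, $\{1,3\}$ | $\varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_4,\ \varepsilon_3+\varepsilon_4$ | $(3,1,3,-1)$ | $\varepsilon_3-\varepsilon_4$ |
| 9 | $A_4,\{1,3,4\}$ | $\varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_4,\ \varepsilon_4-\varepsilon_5$ | $(3,1,0,-1,-3)$ | $\varepsilon_1-\varepsilon_3$ |
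| 10 | $B_4,\{1,3,4\}$ | $\varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_4,\ \varepsilon_4$ | $(6,4,0,2)$ | $\varepsilon_1-\varepsilon_3$ |
| 11 | $C_4,\{1,3,4\}$ | $\varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_4,\ 2\varepsilon_4$ | $(5,3,0,1)$ | $\varepsilon_1-\varepsilon_3$ |
| 12 | $D_4,\{1,3,4\}$ | $\varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_4,\ \varepsilon_3+\varepsilon_4$ | $(3,1,3,-1)$ | $\varepsilon_3-\varepsilon_4$ |
| 13 | $D_5,\{1,5\}$ | $\varepsilon_1-\varepsilon_2,\ \varepsilon_2+\varepsilon_3,\ \varepsilon_4+\varepsilon_5$ | $(2,0,2,1,1)$ | $\varepsilon_3+\varepsilon_4$ |

### 3.3. No other diagram is good

**One marked node $m$.** We exclude every diagram that is not basic.

* For $B_n$ with $2\le m\le n-1$, the subsets $\{m-1\},\{m\},\{m+1,\dots,n\}$ give minor 2.
* For $C_n$ with $3\le m\le n-2$, the subsets $\{m-2\},\{m-1\},\{m\},\{m+1,\dots,n-1\},\{n\}$ give minor 3.
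* For $D_n$ or $E_n$ with $m$ not a leaf, take the path from $m$ to the branch node as one subset. Together with its three neighbours it gives minor 1.
* For $(E_6,2)$, $(E_7,1)$, $(E_8,8)$ and $(F_4,1)$, the degree of a root $\gamma$ is $\langle\gamma,\theta^\vee\rangle$, where $\theta$ is the highest root. Each of these root systems contains a $\pi$-system of type $D_4$ consisting of long roots. The Weyl group is transitive on long roots, so we may assume that this $D_4$ has highest root $\theta$. Its marked diagram is then no. 1.
* The diagrams $(E_7,2)$ and $(E_8,2)$ contain $(E_6,2)$, and $(E_8,1)$ contains $(E_7,1)$.
* The diagram $(F_4,2)$ contains no. 2, and $(G_2,2)$ is no. 4.

**$M$ connected.** If $(\Gamma,M)$ is good, then each $(\Gamma_m,m)$ is good and hence basic. This is condition (a).

**$M$ disconnected.** Let $(\Gamma,M)$ be good. Choose marked nodes $a,b$ joined by a path whose interior $C$ is nonempty and unmarked.

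If the path contains a double edge, then $\{a\},C,\{b\}$ give minor 5 or 6. So the path is simply laced. If $a$ or $b$ has a neighbour off the path, adding that neighbour gives one of the minors 7–11. So $a$ and $b$ are leaves of $\Gamma$.

If the path is all of $\Gamma$, we have $(A_n,\{1,n\})$. Otherwise $C$ contains a branch node with a third arm. If this arm contained a marked node, we could merge the nodes preceding the first such node with $C$ and obtain minor 12. So $M=\{a,b\}$.

Suppose the arm ending in $a$ has at least two nodes. Take as subsets $\{a\}$, the rest of that arm, the branch node, the arm ending in $b$, and the third arm. These give minor 13. The same argument applies to $b$. Hence both arms have length one, and the diagram is $(D_n,\{n-1,n\})$. This is condition (b). ∎

## 4. Proof of Corollary C

We use the following reduction from [T1, §4]. Each Levi subalgebra $\mathfrak l'\supset\mathfrak l$ whose semisimple rank is one greater than that of $\mathfrak l$ has a grading with one marked node and degree zero part $\mathfrak l$. The group $P$ is MP if and only if all these gradings are MP in every positive degree.

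Such a pair $(\mathfrak l,\mathfrak l')$ is conjugate to a standard pair $(\mathfrak l_{S\setminus\{m\}},\mathfrak l_S)$ with $m\in S\subset\Pi$. By Theorem A, degree one is MP exactly when the component of $S$ containing $m$ is basic.

For a basic diagram and $k\ge2$ we have $\mathfrak g_{2k}=0$, so that degree $k$ is MP, with one exception. For $(F_4,3)$ and $k=2$, the regraded algebra has simple roots
$$\alpha_2,\quad\alpha_1,\quad\alpha_2+2\alpha_3,\quad\alpha_4 .$$
Its diagram is $(B_4,3)$, which is not good.

Thus $P$ fails to be MP exactly when $\mathfrak l$ is conjugate to some $\mathfrak l_{S\setminus\{m\}}$ for which the marked component of $S$ is not basic or is $(F_4,3)$.

In the classical algebras, the marked component either has type $A$ or arises by merging one factor $\mathfrak{gl}_{a_i}$ with $\mathfrak{so}_N$ or $\mathfrak{sp}_N$. In the orthogonal case it fails to be basic exactly when $a_i\ge2$ and $N\ge3$. In the symplectic case it fails exactly when $a_i\ge3$ and $N\ge4$.

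In $G_2$ the excluded type is $\tilde A_1$. In $F_4$ the excluded types are $A_1+\tilde A_1$, $C_3$, $A_1+\tilde A_2$ and $A_2+\tilde A_1$. In $E_n$ they come from those of the following $S$ that occur in the diagram.

| $S$ | Excluded types $S\setminus\{m\}$ |
|---|---|
| $D_4$ | $3A_1$ |
| $D_4+A_1$ | $4A_1$ |
| $D_5$ | $A_2+2A_1,\ A_3+A_1$ |
| $D_5+A_1$ | $A_2+3A_1,\ A_3+2A_1$ |
| $D_6$ | $A_3+2A_1,\ A_3+A_2,\ D_4+A_1$ |
| $D_7$ | $A_4+2A_1,\ 2A_3,\ D_4+A_2,\ D_5+A_1$ |
| $E_6$ | $2A_2+A_1,\ A_4+A_1,\ A_5$ |
| $E_6+A_1$ | $2A_2+2A_1,\ A_4+2A_1,\ A_5+A_1$ |
| $E_7$ | all its maximal Levi types except $E_6$ |
| $E_8$ | all its maximal Levi types |

The remaining choices $D_4+A_2$ and $D_5+A_2$ in $E_8$ give no new types. In $E_7$, the classes $3A_1$, $A_3+A_1$ and $A_5$ obtained here lie in $E_6$. Removing the excluded classes from the lists of Levi subalgebras [CM, Chapter 8] leaves the table of Corollary C. ∎

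## 5. Proof of Theorem D

Let $V(\lambda)=V^*$, with highest weight vector $v_\lambda$. For $S\subset\Pi$ put
$$V_S(\lambda)=\bigoplus_{\mu\in\lambda-\mathbb ZS}V(\lambda)_\mu .$$
This is the irreducible module of highest weight $\lambda$ for the Levi subalgebra $\mathfrak l_S$. By Weyl's formula it has dimension $d_S(\lambda)$.

Write $E=V_I(\lambda)$. It is the fixed space of the unipotent radical of $P$, and hence the unique irreducible $P$-submodule of $V(\lambda)$. Therefore $M_V$ is the annihilator of $E$. Up to sign, the transpose of $\Psi_V(x)$ is the map $E\to V(\lambda)/E$ induced by $x$. So
$$\operatorname{rk}\Psi_V(x)=d_I(\lambda)-\dim N_\lambda(x),\qquad N_\lambda(x)=\{v\in E:xv\in E\}.\tag{2}$$

### Step 1. The rank depends only on a double coset

Let $E'$ be the sum of the weight spaces of $V(\lambda)$ not contained in $E$. Then $V(\lambda)=E\oplus E'$ and $\mathfrak u^-V(\lambda)\subset E'$.

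For $x\in\mathfrak u^-$ and $v\in E$, both $xv$ and $\exp(-x)v-v$ lie in $E'$. Since $x$ acts nilpotently,
$$xv\in E\iff xv=0\iff\exp(-x)v=v\iff\exp(-x)v\in E .$$
Hence $N_\lambda(x)=E\cap\exp(x)E$. Write $\exp x=p\dot wp'$, with $p,p'\in P$ and $\dot w$ a representative of $w$. As $E$ is $P$-stable,
$$N_\lambda(x)=p\,(E\cap\dot wE).\tag{3}$$
There are finitely many double cosets $PwP$, and they are locally closed. This already proves the conjecture.

### Step 2. Computing the intersection

Let $w$ be minimal in $W_IwW_I$, with support $J$. Then $w\alpha>0$ and $w^{-1}\alpha>0$ for all $\alpha\in I$. We claim that
$$E\cap\dot wE=\begin{cases}V_{J^\circ}(\lambda)&\text{if }\lambda\perp J,\\0&\text{otherwise.}\end{cases}\tag{4}$$

Define $c\in\mathfrak t$ by $\alpha(c)=0$ for $\alpha\in I$ and $\alpha(c)=1$ for $\alpha\in\Pi\setminus I$. Then $E$ is the sum of the weight spaces with $\mu(c)=\lambda(c)$. Likewise $\dot wE$ is the sum of those with $\mu(wc)=\lambda(c)$.

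Take a reduced word $w=s_{\beta_1}\cdots s_{\beta_r}$. Telescoping gives
$$c-wc=\sum_{j=1}^r\gamma_j(c)\,\beta_j^\vee,\qquad \gamma_j=s_{\beta_r}\cdots s_{\beta_{j+1}}\beta_j .$$
Each $\gamma_j$ is a positive root that $w$ makes negative. So $\gamma_j\notin\Delta_I^+$, and $\gamma_j(c)>0$. Consequently
$$c-wc=\sum_{\beta\in J}m_\beta\beta^\vee\quad\text{with all }m_\beta>0.\tag{5}$$

A weight of $E$ has the form $\mu=\lambda-\sum_{\alpha\in I}n_\alpha\alpha$ with $n_\alpha\ge0$. For such a weight,
$$\lambda(c)-\mu(wc)=\sum_{\beta\in J}m_\beta\langle\lambda,\beta^\vee\rangle+\sum_{\alpha\in I}n_\alpha\,\alpha(wc).$$
Every term is nonnegative, because $\alpha(wc)=(w^{-1}\alpha)(c)\ge0$. The intersection is therefore zero unless $\lambda\perp J$. If $\lambda\perp J$, it equals $V_S(\lambda)$, where $S=\{\alpha\in I:\alpha(wc)=0\}$.

For $\alpha\in I\setminus J$, equation (5) gives
$$\alpha(wc)=-\sum_{\beta\in J}m_\beta\langle\alpha,\beta^\vee\rangle,$$
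which vanishes exactly when $\alpha\perp J$. So $S$ is the orthogonal disjoint union of $J^\circ$ and $S\cap J$. Since $\lambda\perp J$, the semisimple factor with simple roots $S\cap J$ acts trivially on $V_S(\lambda)$. Thus $V_S(\lambda)=V_{J^\circ}(\lambda)$, which proves (4).

The rank formula follows from (2)–(4).

### Step 3. The strata

Applying (3) and (4) to the fundamental weights $\omega_\beta$ gives
$$J(x)=\{\beta\in\Pi:N_{\omega_\beta}(x)=0\}.\tag{6}$$
Hence the sets $X_J$ are exactly the common level sets of all the rank functions. In particular they are $P$-stable and form the coarsest possible partition. They are locally closed by (6) and semicontinuity of rank.

Every double coset $PwP$ contains the identity in its closure. It therefore meets the open set $\exp(\mathfrak u^-)P$, and so meets $\exp(\mathfrak u^-)$. Thus $X_J\ne\emptyset$ exactly when $J$ is the support of a minimal representative.

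Fix such a $J$ and take
$$\lambda=\sum_{\beta\notin J\cup J^\circ}\omega_\beta .$$
Then $V_{J^\circ}(\lambda)=\mathbb Cv_\lambda$. Let $Q\subset L$ be the stabilizer of this line, a parabolic subgroup. By (3) and (4), for $x\in X_J$ the space $N_\lambda(x)$ is a line belonging to $P[v_\lambda]=L[v_\lambda]\cong L/Q$. Kernels of a family of linear maps of constant rank vary algebraically, so we obtain an $L$-equivariant morphism
$$X_J\to L/Q,\qquad x\mapsto N_\lambda(x).$$

The annihilator of $v_\lambda$ in $\mathfrak u^-$ is the $Q$-stable subspace
$$Y_J=\mathfrak u^-\cap\mathfrak l_{J\cup J^\circ}=\mathfrak u^-\cap\mathfrak l_J .$$
The fibre over $[v_\lambda]$ is therefore $X_J\cap Y_J$.

Every $x\in Y_J$ kills $v_{\omega_\beta}$ for $\beta\notin J$, so $J(x)\subset J$ by (6). Equality is an open condition on $Y_J$, again by (6). Hence the fibre is a nonempty open subset of the vector space $Y_J$, and
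$$X_J\cong L\times_Q(X_J\cap Y_J)$$
is smooth and irreducible. The dimension formula follows by adding
$$\dim L/Q=|\Delta_I^+|-|\Delta_{I\cap J}^+|-|\Delta_{J^\circ}^+|\qquad\text{and}\qquad \dim Y_J=|\Delta_J^+|-|\Delta_{I\cap J}^+| .$$

Since $L/Q$ is projective, $LY_J$ is closed, and so $\overline{X_J}=LY_J$. Its elements satisfy $J(x)\subset J$. Conversely, every nonempty $X_{J'}$ with $J'\subset J$ lies in $LY_{J'}\subset LY_J$. This proves the closure formula. ∎
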